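\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dyson's spike for random Schroedinger operators\\ by eigenvalue interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kotowski and Vir\'ag that the expected spectral measure of a Schroedinger operator with random edge weights satisfies $\mu_H(-\eps,\eps)\sim\sigma^2/\abs{\log\eps}^2$. The proof covers both the independent and the dependent case of their theorem. It uses no transfer matrices or Pr\"ufer phases. Eigenvalues are counted by deleting vertices and applying Cauchy interlacing. For independent weights this shows, for every $\eps$, that $1/\mu_H(-\eps,\eps)$ is within $1$ of the mean of an explicit stopping time.
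\end{abstract}

\tableofcontents

\section{Introduction}

Let $(a_i)_{i\in\Z}$ be a stationary sequence of real random variables, almost surely nonzero. This paper concerns the operator
\[
(Hf)(i)=a_{i-1}f(i-1)+a_if(i+1)
\]
and its \emph{expected spectral measure} $\mu_H$, the limit of the expected eigenvalue distributions of its restrictions to long intervals.

For constant weights, $\mu_H(-\eps,\eps)$ is of order $\eps$. Dyson \cite{dyson} found, for an exactly solvable family of random weights, that it is instead of order $\abs{\log\eps}^{-2}$. A heuristic explanation in terms of random walks was given in \cite{er}. Kotowski and Vir\'ag \cite{kv} proved the general statement:

\begin{theorem}\label{th:iid}
If the $a_i$ are i.i.d.\ and $\sigma^2=\Var\log\abs{a_0}\in(0,\infty)$, then as $\eps\to0$
\begin{equation}\label{eq:spike}
\mu_H(-\eps,\eps)=\frac{\sigma^2}{\abs{\log\eps}^2}\,(1+o(1)).
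\end{equation}
\end{theorem}

Their main theorem \cite[Theorem 3.10]{kv} also allows dependent weights, subject to a functional Central Limit Theorem and a moment bound. That case is Theorem \ref{th:dep} below. We prove both cases in full.

The proof in \cite{kv} expresses the number of eigenvalues as a winding number of a product of transfer matrices, and compares the resulting nonlinear recursion with two crossing processes of a random walk. De Moor, Sadel and Schulz-Baldes \cite{dss} later gave a more direct proof for independent weights with bounded logarithms. They bound the Pr\"ufer phase by a slower and a faster process, and apply renewal theory and optional stopping. They also obtain an error term $O(\abs{\log\eps}^{-3})$, which we do not pursue.

Our argument has no recursion to estimate. Call an eigenvalue \emph{small} if it lies in $(-\eps,\eps)$. Grow an interval, two vertices at a time, until the restriction of $H$ to it has a small eigenvalue. Just before this moment it has none, and at this moment it has at least two, because its spectrum is symmetric. Deleting a vertex changes the count by at most one. So if we repeatedly cut just before this moment, we get an upper bound of one eigenvalue per cut. If we cut just after it, we get a lower bound of $2-1=1$ eigenvalue per cut. For independent weights the outcome is the following.

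\begin{proposition}\label{prop:renewal}
Let the $a_i$ be i.i.d.\ and let $\eps>0$. Let $T$ be the least even $\ell\ge2$ such that the restriction of $H$ to $\{0,\dots,\ell-1\}$ has an eigenvalue in $(-\eps,\eps)$. Then, with the conventions $\min\emptyset=\infty$ and $1/\infty=0$,
\[
\frac{1}{\E T+1}\le\mu_H(-\eps,\eps)\le\frac1{\E T-1}.
\]
\end{proposition}

The inverse of a restriction of even length is explicit. It shows that $T$ is essentially the first time the walk
\begin{equation}\label{eq:walk}
S_n=\sum_{0\le i<n}(-1)^i\log\abs{a_i}
\end{equation}
falls $\abs{\log\eps}$ below its running maximum. This time has mean asymptotic to $\abs{\log\eps}^2/\sigma^2$, which gives \eqref{eq:spike}.

Several ingredients come from earlier work. The Brownian crossing times are those of \cite{kv}; their renewal structure goes back to \cite{np}, and they also govern the small eigenvalues of Sinai's walk \cite{bf}. For dependent weights we keep the plan of \cite{kv}, which is to take a scaling limit in a box of length $t\abs{\log\eps}^2$ and then let $t\to\infty$. Renewal bounds for the density of states are used in \cite{dss}. Explicit estimates of the smallest eigenvalue, in the spirit of Lemma \ref{lm:inverse}, can be found in \cite{juhasz,ms}, and interlacing is used in \cite{blh} to compare the gaps of even and odd chains. The step we have not seen elsewhere is the cutting argument of Proposition \ref{prop:cut}. Together with Lemma \ref{lm:inverse}, it replaces the whole transfer matrix analysis of \cite[Sections 2.2--2.4]{kv}. No result of the papers just mentioned is used in the proofs; we rely only on textbook facts from \cite{hj,kallenberg}.

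Section \ref{sec:cut} contains the eigenvalue bounds and their scaling limit. In Section \ref{sec:zero} we deduce \eqref{eq:spike}, first for independent and then for dependent weights.

\section{The cutting process and its limit}\label{sec:cut}

We write $[x,y)$ for the set of vertices $\{x,\dots,y-1\}$, and call $y-x$ its length. For such an interval $I$, let $H_I$ be the principal submatrix of $H$ indexed by $I$.

\subsection{The expected spectral measure of $H$}

Fix an interval $J\subseteq\R$, and let $N(I)$ be the number of eigenvalues of $H_I$ in $J$, with $N(\emptyset)=0$. Cauchy's interlacing theorem says that the eigenvalues of a symmetric matrix interlace those of the matrix obtained by deleting one row and the corresponding column. Such a deletion therefore changes the number of eigenvalues in $J$ by at most one. Hence, if deleting $m$ vertices from $I$ leaves the intervals $I_0,\dots,I_m$, some of which may be empty, then
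\begin{equation}\label{eq:interlace}
\Big|N(I)-\sum_{k=0}^m N(I_k)\Big|\le m.
\end{equation}

\begin{lemma}\label{lm:exists}
The expected empirical eigenvalue distributions of $H_{[0,n)}$ converge to a probability measure $\mu_H$. For every interval $J$ and every $n$,
\begin{equation}\label{eq:volume}
\big|\E N[0,n)-(n+1)\mu_H(J)\big|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(n)=\E N[0,n-1)$. By \eqref{eq:interlace} and stationarity, $\abs{h(m+n)-h(m)-h(n)}\le1$. Thus $h+1$ is subadditive and $h-1$ is superadditive. By Fekete's lemma, $h(n)/n$ has a limit $\rho(J)$, and $h(n)-1\le n\rho(J)\le h(n)+1$. This bound is uniform in $J$, so the expected distribution functions converge uniformly. Their limit defines a probability measure $\mu_H$ with $\mu_H(J)=\rho(J)$ for all $J$.
\end{proof}

This is the measure considered in \cite{kv}, where the limit is taken along powers of $2$. From now on
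\[
J=(-\eps,\eps),\qquad L=\log(1/\eps),
\]
so that $N(I)$ counts small eigenvalues.

\subsection{The smallest eigenvalue of an interval}

Let $I=[x,x+\ell)$, where $x\ge0$ and $\ell\ge2$ is even. With $S$ as in \eqref{eq:walk}, put
\[
D(I)=\max\big\{(-1)^x(S_i-S_j)\ :\ i,j\in I,\ i<j,\ i-x\text{ even},\ j-x\text{ odd}\big\}.
\]
Apart from the parity constraint, this is the largest fall of $(-1)^xS$ inside $I$.

\begin{lemma}\label{lm:inverse}
For $I$ as above, $N(I)$ is even, and
\[
D(I)>L\quad\Longrightarrow\quad N(I)>0\quad\Longrightarrow\quad D(I)>L-\log\ell.
\]
\end{lemma}

\begin{proof}
Listing first the vertices with the parity of $x$, we have $H_I=\left(\begin{smallmatrix}0&A\\A^{\mathsf T}&0\end{smallmatrix}\right)$ with $A$ square. For a vertex $i$ of that parity, the equation $H_Iu=\delta_i$ is solved by
\[
u(j)=(-1)^{(j-i-1)/2}\,\frac{a_{i+1}a_{i+3}\cdots a_{j-2}}{a_ia_{i+2}\cdots a_{j-1}},\qquad j\in\{i+1,i+3,\dots\}\cap I,
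\]
with $u=0$ elsewhere. Indeed, $a_iu(i+1)=1$ and $a_ju(j)+a_{j+1}u(j+2)=0$. Here $j+2\in I$ whenever $j+1\in I$, because $\ell$ is even.

These vectors give the columns of $A^{-1}$, and $\abs{u(j)}=\exp\big((-1)^x(S_i-S_j)\big)$. So $H_I$ is invertible, and the largest modulus of an entry of $H_I^{-1}$ is $e^{D(I)}$. Consequently
\[
e^{D(I)}\le\|H_I^{-1}\|\le\ell\,e^{D(I)}.
\]
Both implications follow, since $N(I)>0$ exactly when $\|H_I^{-1}\|>e^L$. Finally, the block form shows that the spectrum is symmetric about $0$. As $0$ is not an eigenvalue, $N(I)$ is even.
\end{proof}

\subsection{Upper and lower bounds on the number of eigenvalues}

For $x\ge0$ define
\[
T(x)=\min\{\ell\ge2\text{ even}:N[x,x+\ell)>0\}\in\{2,4,\dots,\infty\}.
\]
The two \emph{cutting processes} and their counting functions are
\[
x_0^\pm=0,\qquad x^\pm_{k+1}=x^\pm_k+T(x^\pm_k)\pm1,\qquad M_n^\pm=\#\{k\ge1:x_k^\pm\le n\}.
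\]
A process that reaches $\infty$ stays there. Every finite $x_k^\pm$ has the parity of $k$. We drop the superscript once a sign has been fixed.

\begin{proposition}\label{prop:cut}
For any nonzero weights and any $n$,
\[
M_n^+\le N[0,n)\le M_n^-+1.
\]
\end{proposition}

\begin{proof}
Fix a sign, let $m=M_n^\pm$, and delete the vertices $x_1-1,\dots,x_m-1$ from $[0,n)$. This leaves the intervals $I_k=[x_k,x_{k+1}-1)$ for $0\le k<m$, and a last interval $[x_m,n)$.

For the sign $+$, the interval $I_k$ has length $T(x_k)$. So $N(I_k)$ is positive and even, and \eqref{eq:interlace} gives $N[0,n)\ge2m-m=m$.

For the sign $-$, the interval $I_k$ has length $T(x_k)-2$, so $N(I_k)=0$. The last interval has length less than $T(x_m)$. If this length is odd, delete its final vertex as well. Now it too has no small eigenvalue, and \eqref{eq:interlace} gives $N[0,n)\le m+1$.
\end{proof}

\subsection{The scaling limit}

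Extend $S$ to real times by linear interpolation, and let $W_L(t)=S_{L^2t}/L$.

\begin{condition}\label{cond:clt}
As $L\to\infty$, the process $W_L$ converges in distribution in $C[0,\infty)$ to a centered Brownian motion $W$ with $\Var W(1)=\sigma^2>0$.
\end{condition}

\begin{remark}\label{rm:even}
If $\E\log^2\abs{a_0}<\infty$, then $n\,\Pp(\abs{\log\abs{a_0}}>\delta\sqrt n)\to0$ for each $\delta>0$. By a union bound, single steps of $S$ are then negligible, so it suffices to check Condition \ref{cond:clt} for the walk observed at even times. For i.i.d.\ weights the increments $S_{2k+2}-S_{2k}$ are i.i.d.\ and centered, with variance $2\Var\log\abs{a_0}$. By Donsker's theorem, the weights of Theorem \ref{th:iid} satisfy the condition with $\sigma^2=\Var\log\abs{a_0}$.
\end{remark}

The limit of the cutting processes is built from alternating falls and rises of $W$. Set $\tau_0=0$ and
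\[
\Delta_k(u)=\max_{\tau_k\le r\le s\le\tau_k+u}(-1)^k\big(W(r)-W(s)\big),\qquad
\tau_{k+1}=\tau_k+\inf\{u:\Delta_k(u)\ge1\}.
\]
Let $M(t)=\#\{k\ge1:\tau_k\le t\}$. L\'evy's theorem says that the process $\max_{r\le s}W(r)-W(s)$ has the law of $\abs{W(s)}$. By this, symmetry and the strong Markov property, the gaps $\tau_{k+1}-\tau_k$ are i.i.d.\ copies of the exit time of $W$ from $(-1,1)$. That time has no atoms, and
\begin{equation}\label{eq:tau}
\E\tau_1=1/\sigma^2.
\end{equation}
Also, $W$ takes values on both sides of $W(\tau_{k+1})$ immediately after time $\tau_{k+1}$. So, almost surely, $\Delta_k(u)<1$ for $u<\tau_{k+1}-\tau_k$ and $\Delta_k(u)>1$ for $u>\tau_{k+1}-\tau_k$.

\begin{lemma}\label{lm:limit}
Assume Condition \ref{cond:clt}. As $L\to\infty$, we have $T(0)/L^2\Rightarrow\tau_1$. If $n/L^2\to t>0$, then $M_n^\pm\Rightarrow M(t)$ for either sign.
\end{lemma}

\begin{proof}
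The signs of the weights can be removed by a diagonal conjugation, so $T(x)$ and $M^\pm_n$ are functions of the path $W_L$. By Skorokhod's representation theorem we may assume, along any given sequence $L\to\infty$, that $W_L\to W$ locally uniformly, almost surely.

Fix a sign. We show by induction that $x_k/L^2\to\tau_k$. Suppose this holds for $k$. Take $u>0$ and even integers $\ell$ with $\ell/L^2\to u$. Since $x_k$ has the parity of $k$ and $W$ is continuous,
\[
\frac{D[x_k,x_k+\ell)}{L}\to\Delta_k(u),\qquad\frac{\log\ell}{L}\to0.
\]
Now apply Lemma \ref{lm:inverse}. If $u>\tau_{k+1}-\tau_k$, then $\Delta_k(u)>1$, so eventually $T(x_k)\le\ell$. If $u<\tau_{k+1}-\tau_k$, then $\Delta_k(u)<1$, so eventually $T(x_k)>\ell$, because $D[x_k,x_k+\ell)+\log\ell$ increases with $\ell$. Hence $T(x_k)/L^2\to\tau_{k+1}-\tau_k$, which completes the induction.

Almost surely $\tau_k\to\infty$ and no $\tau_k$ equals $t$. Therefore $M_n^\pm=M(t)$ for large $L$.
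\end{proof}

\section{The spectral measure near zero}\label{sec:zero}

We use the elementary renewal theorem in the following form. If a renewal process has i.i.d.\ gaps in $(0,\infty]$ with mean $b\le\infty$, then the expected number of renewals in $(0,t]$, divided by $t$, tends to $1/b$.

\subsection{Independent weights}

\begin{proof}[Proof of Proposition \ref{prop:renewal}]
The event $\{T(x)=\ell\}$ depends only on $a_x,\dots,a_{x+\ell-2}$. On this event, a cutting process at $x$ moves to $x+\ell\pm1\ge x+\ell-1$, so its next step uses only weights that have not yet been examined. Thus $(x_k^\pm)$ is a renewal process with gaps distributed as $T\pm1$, where $T=T(0)$. Take expectations in Proposition \ref{prop:cut}, divide by $n$, and let $n\to\infty$, using \eqref{eq:volume} and the renewal theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iid}]
By Proposition \ref{prop:renewal} it suffices to show that $\E T/L^2\to1/\sigma^2$. By Remark \ref{rm:even}, Lemma \ref{lm:limit} and \eqref{eq:tau}, we only need uniform integrability of $T/L^2$.

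Let $\ell=2\lceil L^2\rceil$. If $T>k\ell$, then $D[0,k\ell)\le L$ by Lemma \ref{lm:inverse}, and in particular
\[
S_{j\ell}-S_{(j+1)\ell-1}\le L\qquad\text{for }0\le j<k.
\]
These $k$ events are independent. They have a common probability, which tends to $\Pp(W(2)\ge-1)<1$. So there is $c<1$ such that $\Pp(T>k\ell)\le c^k$ for all $k$ and all large $L$.
\end{proof}

\subsection{Dependent weights}

Without independence, we use a moment bound to show that short intervals carry few small eigenvalues.

\begin{condition}\label{cond:moment}
There are $\gamma>2$ and $C<\infty$ such that $\E\abs{S_n}^\gamma\le Cn^{\gamma/2}$ for all $n\ge1$.
\end{condition}

By stationarity, the same bound then holds for $\abs{S_{x+n}-S_x}$.

\begin{lemma}\label{lm:short}
Assume Condition \ref{cond:moment}. There is $C_1=C_1(C,\gamma)$ such that, for all even $\ell\ge2$ with $\log(\ell+1)\le L/2$,
\[
\E N[0,\ell)\le C_1(\ell/L^2)^{\gamma/2}.
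\]
\end{lemma}

\begin{proof}
Use the sign $-$ and let $m=M^-_\ell$. Since $N[0,\ell)$ is even and at most $m+1$, it is at most $2m$. For $k<m$, the interval $[x_k,x_k+T(x_k))=\{x_k,\dots,x_{k+1}\}$ has a small eigenvalue and length at most $\ell+1$. Lemma \ref{lm:inverse} provides $x_k\le i_k<j_k\le x_{k+1}$ with $\abs{S_{j_k}-S_{i_k}}\ge L/2$.

We bound the number of these increments by the usual dyadic estimate for $\gamma$-variation. For $2^q\le\ell$ let
\[
V_q=\Big(\sum_{0\le p<\lfloor\ell/2^q\rfloor}\abs{S_{(p+1)2^q}-S_{p2^q}}^\gamma\Big)^{1/\gamma},
\qquad\text{so that}\qquad \E V_q^\gamma\le C\ell\,2^{q(\gamma/2-1)}.
\]
Each $[i_k,j_k)$ is a disjoint union of dyadic intervals $[p2^q,(p+1)2^q)$, with at most two of each length. The $[i_k,j_k)$ are disjoint subsets of $[0,\ell)$, so no dyadic interval is used twice. Minkowski's inequality for sums over $k$ gives
\[
m^{1/\gamma}\,\frac L2\le\Big(\sum_{k<m}\abs{S_{j_k}-S_{i_k}}^\gamma\Big)^{1/\gamma}\le2\sum_{2^q\le\ell}V_q.
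\]
By Minkowski's inequality for expectations, and since $\gamma>2$,
\[
(\E m)^{1/\gamma}\,\frac L2\le2(C\ell)^{1/\gamma}\sum_{2^q\le\ell}2^{q(1/2-1/\gamma)}\le C'\ell^{1/2},
\]
where $C'$ depends only on $C$ and $\gamma$.
\end{proof}

\begin{theorem}\label{th:dep}
Let $(a_i)$ be stationary and satisfy Conditions \ref{cond:clt} and \ref{cond:moment}. Then \eqref{eq:spike} holds, with $\sigma^2$ as in Condition \ref{cond:clt}.
\end{theorem}

\begin{proof}
Fix $t>0$ and an integer $r\ge1$. Let $\ell=2\lfloor tL^2/(2r)\rfloor$ and $n=r(\ell+1)-1$, so that $n/L^2\to t$. Then $[0,n)$ consists of intervals $I_1,\dots,I_r$ of length $\ell$, separated by single vertices. By \eqref{eq:interlace}, $N[0,n)\le r+\sum_jN(I_j)$. Combining this with Proposition \ref{prop:cut},
\[
M_n^+\le N[0,n)\le\min(M_n^-+1,\,r)+\sum_{j=1}^rN(I_j).
\]
Take expectations and let $L\to\infty$. By Lemma \ref{lm:limit}, we can apply Fatou's lemma on the left and bounded convergence to the minimum on the right. Stationarity and Lemma \ref{lm:short} bound the sum. Writing $\mu=\mu_H(-\eps,\eps)$ and using \eqref{eq:volume}, we get
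\[
\E M(t)-1\le t\liminf_{L\to\infty}L^2\mu\le t\limsup_{L\to\infty}L^2\mu\le\E M(t)+2+C_1t^{\gamma/2}r^{1-\gamma/2}.
\]
The last term vanishes as $r\to\infty$. Now divide by $t$ and let $t\to\infty$. By the renewal theorem and \eqref{eq:tau}, $\E M(t)/t\to\sigma^2$, so $L^2\mu\to\sigma^2$.
\end{proof}

We finish by checking that Theorems \ref{th:iid} and \ref{th:dep} contain \cite[Theorem 3.10]{kv}. That theorem assumes that $\log\abs{a_0}$ has finite variance, and that the sums of $U_i=2\log\abs{a_{2i-1}/a_{2i}}$ satisfy the functional Central Limit Theorem. In addition, either the weights are i.i.d., or for some $\gamma>2$
\[
\E\abs{\log\abs{a_0}}^\gamma<\infty\qquad\text{and}\qquad\E\abs{U_1+\dots+U_n}^\gamma\le Cn^{\gamma/2}.
\]
The first alternative is Theorem \ref{th:iid}. For the second, note that by stationarity $(U_1+\dots+U_n)_{n\ge1}$ has the law of $(2S_{2n})_{n\ge1}$. Condition \ref{cond:moment} follows, since an odd time adds a single step. Convergence to Brownian motion on one time interval extends to all intervals by rescaling. So Condition \ref{cond:clt} follows from Remark \ref{rm:even}, where $8\sigma^2$ is the variance of the Brownian limit of the sums of $U_i$.

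In \cite{kv} the constant is written as $\sigma^2=\Var\log\abs{a_0}$, and the proof takes the Brownian limit to have variance $8\sigma^2$. In that case the two constants agree. For general dependent weights the correct constant is the one in Condition \ref{cond:clt}. For example, let $\log a_i=\xi_i+2\xi_{i+1}$ with independent uniform signs $\xi_i$. Then $S_n=-\sum_{0\le i<n}(-1)^i\xi_i+O(1)$, so the constant is $1$, whereas $\Var\log a_0=5$.

Finally, in the degenerate case $\sigma=0$, formula \eqref{eq:spike} has to be read as $\mu_H(-\eps,\eps)=o(\abs{\log\eps}^{-2})$. The proof of Theorem \ref{th:dep} gives this as well, with $\tau_1=\infty$ and $M\equiv0$. This includes i.i.d.\ weights with $\sigma=0$, for which $S$ is bounded.

\end{document}
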